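# Scattering for the defocusing NLS in a critical Besov space from a short-time estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dodson's scattering theorem for the defocusing intercritical nonlinear Schrödinger equation with radial data in a critical Besov space. We subtract the free evolution of the low frequencies and bound a pseudoconformal energy on one short time interval. Scaling turns this into the global spacetime bound. The proof covers a larger class of data, and it gives a polynomial bound in the cubic case as well.

## 1. Introduction

Consider
$$
iu_t+\Delta u=F(u):=|u|^{p-1}u,\qquad u(0)=u_0,\qquad x\in\mathbb R^d, \tag{1}
$$
in the range treated in [6]:
$$
1<p\le 3,\qquad 0<s:=\frac d2-\frac2{p-1}<1 .
$$
This forces $d\ge3$, and $d=3$ if $p=3$. The scattering norm is that of
$$
S=L^q_tL^{p+1}_x(\mathbb R\times\mathbb R^d),\qquad q=\frac{p+1}{1-s}.
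$$
A solution *scatters* if $e^{-it\Delta}u(t)$ converges in $\dot H^s$ as $t\to\pm\infty$. With $P_j$ the Littlewood–Paley projections, the critical Besov space $B=\dot B^{d/2+s}_{1,1}\subset \dot H^s$ has norm
$$
\|f\|_B=\sum_{j\in\mathbb Z}2^{j(d/2+s)}\|P_jf\|_1 .
$$

### Known results

**Theorem A** (Dodson [6, Theorem 1.1]). *Equation (1) is globally well-posed and scattering for radial $u_0\in B$. If $p<3$, then $\|u\|_S$ is bounded by a polynomial in $\|u_0\|_B$.*

For $p=3$, Dodson also obtains a non-explicit bound by concentration compactness.

Scattering for $H^1$ data is due to Ginibre and Velo [9]. For the cubic equation, Kenig and Merle [11] proved scattering under an a priori $\dot H^{1/2}$ bound. Su and Zhao [15] recently proved it for all data in $H^\rho$ with $\rho>1/2$. Ma, Miao, Song and Zheng [12] treat general powers in a range of spaces $H^\rho$ with $s<\rho<1$.

These results do not contain Theorem A, since data in $B$ may have infinite mass and no more than $s$ derivatives in $L^2$. I know of no proof of Theorem A other than Dodson's.

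### The result

Put
$$
\mu_f(\xi)=|\hat f(\xi)|^2+|\xi|^2|\nabla\hat f(\xi)|^2,\qquad \|f\|_X^2=\int|\xi|^{2s}\mu_f(\xi)\,d\xi .
$$
Let $X$ be the Banach space of $f\in\dot H^s$ with $\hat f\in H^1_{\rm loc}(\mathbb R^d\setminus\{0\})$ and $\|f\|_X<\infty$. For Schwartz functions, $\|f\|_X^2=\|f\|_{\dot H^s}^2+\|xf\|_{\dot H^{s+1}}^2$. The norms of $B$, $X$ and $S$ are invariant under the scaling symmetry
$$
u^\lambda(t,x)=\lambda^{2/(p-1)}u(\lambda^2t,\lambda x).
$$
Set $m=\frac{2(p-1)}{3-p}$ if $p<3$, and $m=4$ if $p=3$.

**Theorem 1.** *Let $u_0\in X$, assumed radial if $p=3$, and let $A=\|u_0\|_X$. Then (1) has a global solution $u\in C(\mathbb R;\dot H^s)\cap S$ in the sense of Duhamel's formula. It is unique in $L^q_{t,\rm loc}L^{p+1}_x$, it scatters, and*
$$
\|u\|_S^{p+1}+\sup_{t\ne0}|t|^{1-s}\|u(t)\|_{p+1}^{p+1}\le C_{d,p}\,A^2(1+A)^{(1+s)m}. \tag{2}
$$
*On $X$-bounded sets of such data, the map $u_0\mapsto u$ is Hölder continuous from $\dot H^s$ to $L^\infty_t\dot H^s\cap S$.*

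Lemma 2 below shows that $\|f\|_X\lesssim\|f\|_B$ for radial $f$. Hence Theorem 1 contains all of Theorem A. It also adds the following.

* The cubic bound is polynomial: $\|u\|_{L^8_tL^4_x}\lesssim(1+\|u_0\|_B)^2$.
* For $p<3$, data in $X$ need no symmetry. (Nonradial elements of $B$ need not lie in $X$.)
* For $p<3$, the degree $2+(1+s)m$ in (2) is smaller than the degree $2+2m$ obtained in [6].

### What is simpler

Dodson subtracts a free wave containing all frequencies, and follows the pseudoconformal energy of the remainder over $[1,\infty)$. This requires a local regularity theory to make the energy finite at $t=1$. It also requires global dispersive and weighted spacetime estimates for the free wave. The cubic case has its own long argument, which starts from the global existence theorem of [7].

Here we subtract only the low frequencies. The pseudoconformal energy of the remainder is then finite at $t=0$, and we follow it only up to a short time $T(A)$. Since $A$ is scale invariant, an estimate at the single time $T(A)$ gives an estimate at every time.

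Beyond the classical conservation laws, the a priori bound (Sections 3 and 4) uses only the inequalities of Hölder, Sobolev and Hardy and a one-line radial inequality. Dispersive and Strichartz estimates appear only in Section 5, in the routine passage from the a priori bound to well-posedness and scattering.

### Credit

The pseudoconformal energy of $u$ minus a free wave, taken with the potential energy of $u$ itself, appears in [6, Section 5]; see also [13]. Step 2 below is a short derivation of a version of Dodson's energy identity. Frequency splitting for NLS goes back to Bourgain [1]. Splitting critical data, and combining local-in-time energy bounds with scaling, are familiar from the Navier–Stokes equations [2, 10]. The radial inequalities follow Strauss [14]. The quantity $a_\lambda$ in Section 4 is a frequency envelope in the sense of Tao. Section 5 uses methods of Cazenave and Weissler [4, 5].

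## 2. Preliminaries

Implicit constants depend only on $d$ and $p$. Write $\langle f,g\rangle=\operatorname{Re}\int f\cdot\bar g$ and $V(f)=\|f\|_{p+1}^{p+1}$. Let
$$
\theta=\frac d2-\frac d{p+1},\qquad\text{so that}\qquad \dot H^\theta\subset L^{p+1},\qquad 1-\theta=(1-s)\frac{p-1}{p+1}=\frac{p-1}q .
$$
We use the symmetric operator
$$
J=x+2it\nabla=e^{it\Delta}\,x\,e^{-it\Delta}=2it\,e^{i|x|^2/4t}\,\nabla\, e^{-i|x|^2/4t}.
$$

The only nonlinear result we quote is the following classical one ([8]; [3, Chapter 6 and Theorem 7.2.1]). For $u_0\in\Sigma=\{f\in H^1:xf\in L^2\}$, equation (1) has a unique global solution $u\in C(\mathbb R;\Sigma)$. It conserves mass and energy, and
$$
\frac d{dt}\Big(\|Ju\|_2^2+\frac{8t^2}{p+1}V(u)\Big)=-c_0\,t\,V(u),\qquad c_0=\frac{4(d(p-1)-4)}{p+1}>0 . \tag{3}
$$
By uniqueness, radial data give radial solutions.

**Lemma 2.** *If $f\in B$ is radial, then $f\in X$ and $\|f\|_X\lesssim\|f\|_B$.*

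*Proof.* By the triangle inequality and scaling, it suffices to show $\|g\|_X\lesssim\|g\|_1$ for radial $g$ with $\hat g$ supported in $\{1/2\le|\xi|\le2\}$. Bernstein's inequality gives $\|g\|_\infty+\|\nabla g\|_1\lesssim\|g\|_1$. Also
$$
r^{d-1}|g(r)|\le\int_r^\infty|g'(\rho)|\rho^{d-1}\,d\rho\lesssim\|\nabla g\|_1 .
$$
Since $d\ge3$, it follows that $(1+|x|^2)|g|\lesssim\|g\|_1$. Therefore $\|g\|_X^2\lesssim\int(1+|x|^2)|g|^2\lesssim\|g\|_1^2$. ∎

## 3. The short-time estimate

Set $\sigma=2\theta-1$ if $p<3$, and $\sigma=3/5$ if $p=3$. In both cases
$$
s<\sigma<\theta<1 .
$$
Indeed, for $p<3$ we have $1-\sigma=2(1-\theta)=\kappa(1-s)$, where $\kappa=\frac{2(p-1)}{p+1}<1$. For $p=3$ we have $s=1/2$ and $\theta=3/4$.

**Proposition 3.** *There is $c=c(d,p)\in(0,1)$ with the following property. Let $u_0$ be a Schwartz function, radial if $p=3$, and put*
$$
A=\|u_0\|_X,\qquad T=c(1+A)^{-m},\qquad a^2=\int\min(1,|\xi|)^{2\sigma}\mu_{u_0}(\xi)\,d\xi .
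$$
*Then $T^2\,V(u(T))\lesssim a^2$.*

*Proof.* We may assume $u_0\neq0$, so that $0<a\le A$. Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Define
$$
w_0=\chi(D)u_0,\qquad w=e^{it\Delta}w_0,\qquad v=u-w,\qquad E(t)=\|Jv\|_2^2+\frac{8t^2}{p+1}V(u).
$$
It suffices to show that $E\lesssim a^2$ on $[0,T]$. Throughout, $0\le t\le1$.

**Step 1: the two pieces.** The function $\hat v(0)=(1-\chi)\hat u_0$ vanishes for $|\xi|\le1$. Hence, for some $C_0=C_0(d,p)$,
$$
\|v(0)\|_2^2+E(0)=\|\hat v(0)\|_{H^1}^2\le C_0a^2 . \tag{4}
$$
The multiplier $e^{-it|\xi|^2}\chi(\xi)$ and its gradient are uniformly bounded, and $\operatorname{div}Jw=e^{it\Delta}\operatorname{div}(xw_0)$. Thus
$$
|\hat w|^2+|\widehat{\operatorname{div}Jw}|^2+|\xi|^2|\widehat{xw}|^2\lesssim\mu_{u_0}\mathbf 1_{|\xi|\le2}.
$$
Consequently
$$
\|w\|_{\dot H^\rho}+\|\operatorname{div}Jw\|_{\dot H^\rho}+\|xw\|_{\dot H^{1+\rho}}\lesssim a\qquad(\sigma\le\rho\le1). \tag{5}
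$$
Taking $\rho=\theta$ gives $\|w\|_{p+1}+\|\operatorname{div}Jw\|_{p+1}\lesssim a$.

**Step 2: the energy inequality.** We claim that
$$
E'(t)\le Ca^{p+1}+C\,E(t)^{1/2}R(t),\qquad R:=\big\||xw|\,(|u|+|w|)^{p-1}\big\|_2 . \tag{6}
$$

Write $J^2=J\cdot J$ and expand
$$
\|Jv\|_2^2=\|Ju\|_2^2-2\langle u,J^2w\rangle+\|Jw\|_2^2 .
$$
The last term is constant, and $J^2w=e^{it\Delta}(|x|^2w_0)$ is a Schwartz solution of the free equation. So (1) and (3) give
$$
\begin{aligned}
E'&=-c_0tV(u)+2\langle iF(u),J^2w\rangle\\
&=-c_0tV(u)+4t\langle F(u),\operatorname{div}Jw\rangle+2\langle ixF(u),Jw\rangle .
\end{aligned} \tag{7}
$$
For every Schwartz function $f$,
$$
\langle ixF(f),Jf\rangle=\frac{2t}{p+1}\int x\cdot\nabla|f|^{p+1}=-\frac{2dt}{p+1}V(f).
$$
Since $Jw=Ju-Jv$, this yields
$$
\langle ixF(u),Jw\rangle=\frac{2dt}{p+1}\big(V(v)-V(u)\big)-\big\langle ix(F(u)-F(v)),Jv\big\rangle \tag{8}
$$
whenever $v$ is Schwartz and $u=v+w$.

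For fixed $t$ and $w$, identity (8) extends to all $v\in\Sigma$ by density. Indeed,
$$
|x(F(v+w)-F(v))|\lesssim|xw|(|v+w|+|w|)^{p-1}
$$
and $2(p-1)\le p+1$, so $v\mapsto x(F(v+w)-F(v))$ is continuous from $L^{p+1}$ to $L^2$ by dominated convergence. The same pointwise bound shows that the last term of (8) is $O(E^{1/2}R)$.

By the inequalities of Hölder and Young, the remaining error terms in (7) and (8) are at most
$$
Ct\,a\,(\|u\|_{p+1}+a)^p\le c_0tV(u)+C'a^{p+1}.
$$
This proves (6).

**Step 3: the bootstrap.** Suppose that $E\le2C_0a^2$ on $[0,t_1]$, where $0<t_1\le T$. We estimate $R$ on this interval.

*Case $p<3$.* Let $\frac1r=\frac12-\frac{p-1}{p+1}>0$. Then $\dot H^{1+\sigma}=\dot H^{2\theta}\subset L^r$. Using Hölder's inequality, (5), and $V(u)\lesssim a^2/t^2$, we get
$$
R\le\|xw\|_r\big(\|u\|_{p+1}+\|w\|_{p+1}\big)^{p-1}\lesssim a\big((a/t)^\kappa+a^{p-1}\big).
$$
Now integrate (6). Since $\kappa<1$, $a\le A$ and $m=\kappa/(1-\kappa)\ge p-1$,
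$$
E(t_1)-E(0)\le Ca^2\big(A^{p-1}T+A^\kappa T^{1-\kappa}\big)\le C(c+c^{1-\kappa})\,a^2 .
$$

*Case $p=d=3$.* We first bound the mass of $v$. By Hardy's inequality and (5),
$$
|\langle v,w\rangle|=|\langle e^{-it\Delta}v,w_0\rangle|\le\|Jv\|_2\,\big\||x|^{-1}w_0\big\|_2\lesssim a\|\nabla w_0\|_2\lesssim a^2 .
$$
The quantity $\|v\|_2^2+2\langle v,w\rangle=\|u\|_2^2-\|w\|_2^2$ is conserved. Together with (4), this gives $\|v\|_2\lesssim a$.

For radial $g\in H^1(\mathbb R^3)$ and $1\le k\le3$,
$$
r^2|g(r)|^{k+1}\lesssim\int_r^\infty|g|^k|g'|\rho^2\,d\rho\lesssim\|g\|_{2k}^k\|\nabla g\|_2 .
$$
Multiplying by $|g|^{2k}$ and integrating over $\mathbb R^3$ gives
$$
\int|x|^2|g|^{3k+1}\lesssim\|g\|_{2k}^{3k}\|\nabla g\|_2 .
$$
Apply this to $g=e^{-i|x|^2/4t}v$ with $k=1$, and to $g=w$ with $k=5/3$. By (5) and $\dot H^{3/5}\subset L^{10/3}$,
$$
\int|x|^2|v|^4\lesssim\frac{\|v\|_2^3\|Jv\|_2}{t}\lesssim\frac{a^4}t,\qquad \int|x|^2|w|^6\lesssim\|w\|_{10/3}^5\|\nabla w\|_2\lesssim a^6 .
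$$
Bernstein's inequality gives $\|w\|_\infty\lesssim\|w\|_4\lesssim a$. Hence
$$
R\lesssim\|w\|_\infty\big\||x||v|^2\big\|_2+\big\||x||w|^3\big\|_2\lesssim a^3t^{-1/2}.
$$
Integrating (6), and recalling that $m=4$, we obtain
$$
E(t_1)-E(0)\le Ca^2A^2T^{1/2}\le Cc^{1/2}a^2 .
$$

In either case, a sufficiently small $c=c(d,p)$ gives $E(t_1)\le\frac32C_0a^2$. By (4) and the continuity of $E$, it follows that $E\le2C_0a^2$ on all of $[0,T]$. ∎

## 4. Scaling gives the global bound

We prove (2) for Schwartz data, radial if $p=3$. Apply Proposition 3 to each rescaled solution $u^\lambda$. The numbers $A$ and $T$ do not depend on $\lambda$, while $a^2$ becomes
$$
a_\lambda^2=\lambda^{-2s}\int\min(1,\lambda|\xi|)^{2\sigma}\mu_{u_0}(\xi)\,d\xi .
$$
We have $a_\lambda\le A$. Since $0<s<\sigma$, Fubini's theorem also gives
$$
\int_0^\infty a_\lambda^2\,\frac{d\lambda}\lambda=\Big(\frac1{2(\sigma-s)}+\frac1{2s}\Big)A^2 .
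$$

Now $V(u^\lambda(T))=\lambda^{2-2s}V(u(\lambda^2T))$. With $t=\lambda^2T$, Proposition 3 therefore says that
$$
H(t):=t^{1-s}V(u(t))\lesssim T^{-1-s}a_\lambda^2 .
$$
So $H$ has norm $O(T^{-1-s}A^2)$ in both $L^\infty(dt/t)$ and $L^1(dt/t)$ on $(0,\infty)$. The same then holds in $L^{1/(1-s)}(dt/t)$, and
$$
\|u\|_{L^q((0,\infty);L^{p+1})}^{p+1}=\|H\|_{L^{1/(1-s)}(dt/t)}\lesssim T^{-1-s}A^2\lesssim A^2(1+A)^{(1+s)m}.
$$
Negative times follow by considering $\bar u(-t)$. This proves (2) for Schwartz data.

## 5. General data

The rest of the argument is standard. We include it because $F$ has limited smoothness when $p$ is close to $1$.

### Linear estimates

Let $\mathcal DG=\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau$ and $\gamma=2/\theta>2$. Put
$$
Z=L^\infty_tL^2_x\cap L^\gamma_tL^{p+1}_x,\qquad W=L_t^{q/(p-1)}L_x^{(p+1)/(p-1)} .
$$
The pair $(\gamma,p+1)$ is Schrödinger admissible. Also $q>2$ and $\frac2q+\frac d{p+1}=\frac d2-s$. The Strichartz estimates [3, Section 2.3] and Sobolev embedding therefore give
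$$
\|e^{it\Delta}f\|_Z\lesssim\|f\|_2,\qquad \|e^{it\Delta}f\|_S\lesssim\|f\|_{\dot H^s},\qquad \|\mathcal DG\|_Z\lesssim\|G\|_{L^{\gamma'}_tL^{(p+1)/p}_x}.
$$
The dispersive estimate $\|e^{it\Delta}f\|_{p+1}\lesssim|t|^{-\theta}\|f\|_{(p+1)/p}$ and the Hardy–Littlewood–Sobolev inequality in time give
$$
\|\mathcal DG\|_S\lesssim\|G\|_{L^{q/p}_tL^{(p+1)/p}_x}.
$$

Let $Y$ be $S$ or $Z$, and let $L(t,x)$ be a measurable family of real-linear maps of $\mathbb C$. Since $(p-1)/q=1-\theta$, Hölder's inequality yields
$$
\|\mathcal D(Lz)\|_Y\lesssim\|L\|_W\|z\|_Y . \tag{9}
$$
Consequently, on any time interval containing $0$, and for $z$ lying in $Y$ locally in time,
$$
z=g-i\mathcal D(Lz),\quad \|L\|_W\le K\qquad\Longrightarrow\qquad\|z\|_Y\le C(K)\|g\|_Y . \tag{10}
$$
To see this, split a bounded interval $[0,t_*]$ into $O_K(1)$ intervals $[t_{k-1},t_k]$ on which $\|L\|_W$ is small. By (9),
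$$
\|z\|_{Y(0,t_k)}\le\|g\|_Y+CK\|z\|_{Y(0,t_{k-1})}+\tfrac12\|z\|_{Y(0,t_k)} .
$$
Induction on $k$ gives a bound independent of $t_*$. Negative times are treated in the same way.

### Differences of solutions

With $F'$ the real derivative of $F$, write
$$
F(z_1)-F(z_2)=L(z_1,z_2)(z_1-z_2),\qquad L(z_1,z_2)=\int_0^1F'\big(z_2+\tau(z_1-z_2)\big)\,d\tau .
$$
For $\nu=\min(1,p-1)$ we have
$$
|F'(z)|\lesssim|z|^{p-1},\qquad |F'(z_1)-F'(z_2)|\lesssim|z_1-z_2|^\nu(|z_1|+|z_2|)^{p-1-\nu}. \tag{11}
$$

Let $u$ and $\tilde u$ be solutions with Schwartz data of $X$-norm at most $A$, radial if $p=3$. By Section 4, their $S$-norms are at most $C(A)$. Applying (10) with $Y=S$ and $L=L(u,\tilde u)$ gives
$$
\|u-\tilde u\|_S\lesssim_A\|u_0-\tilde u_0\|_{\dot H^s}. \tag{12}
$$

For $h\in\mathbb R^d$, let $\delta_hf=f(\cdot+h)-f$ and $L_h=L(u(\cdot+h),u)$. Define $\tilde L_h$ likewise from $\tilde u$. By (11),
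$$
\|L_h\|_W+\|\tilde L_h\|_W\lesssim_A1,\qquad\|L_h-\tilde L_h\|_W\lesssim_A\|u-\tilde u\|_S^\nu .
$$
Since $\delta_hF(\tilde u)=\tilde L_h\delta_h\tilde u$, estimate (10) gives $\|\delta_h\tilde u\|_Z\lesssim_A\|\delta_h\tilde u_0\|_2$. Next,
$$
\delta_h\big(F(u)-F(\tilde u)\big)=L_h\,\delta_h(u-\tilde u)+(L_h-\tilde L_h)\,\delta_h\tilde u .
$$
So (9) and (10) give
$$
\|\delta_h(u-\tilde u)\|_Z\lesssim_A\|\delta_h(u_0-\tilde u_0)\|_2+\|u-\tilde u\|_S^\nu\,\|\delta_h\tilde u_0\|_2 .
$$
For $0<s<1$ we have $\|f\|_{\dot H^s}^2=c_{d,s}\int\|\delta_hf\|_2^2\,|h|^{-d-2s}\,dh$. Squaring, integrating in $h$ and using (12), we obtain
$$
\|u-\tilde u\|_{L^\infty_t\dot H^s}+\|u-\tilde u\|_S\lesssim_A\|u_0-\tilde u_0\|_{\dot H^s}^\nu . \tag{13}
$$

Each such solution scatters. Indeed, (10) with $z=u$ and $L=|u|^{p-1}$ gives $u\in Z$, and hence $F(u)\in L_t^{\gamma'}L_x^{(p+1)/p}$. By the Strichartz estimate, $e^{-it\Delta}u(t)$ is Cauchy in $L^2$ as $t\to\pm\infty$. It is bounded in $H^1$ by conservation of mass and energy, so it converges in $\dot H^s$.

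### Proof of Theorem 1

Choose Schwartz functions $u_{0,n}\to u_0$ in $X$, radial if $u_0$ is radial. They are obtained by multiplying $\hat u_0$ by $\chi(\xi/n)-\chi(n\xi)$ and then mollifying with a radial kernel.

By (13), the solutions $u_n$ converge in $S$, and in $\dot H^s$ uniformly in time, to some $u\in C(\mathbb R;\dot H^s)\cap S$. By (9), the limit satisfies
$$
u=e^{it\Delta}u_0-i\mathcal DF(u).
$$
It scatters, because $e^{-it\Delta}u(t)$ is a uniform limit of $\dot H^s$-valued functions that have limits at $\pm\infty$.

The bound (2) passes to the limit by Fatou's lemma. Estimate (13) also passes to the limit, and gives the Hölder continuity.

Finally, let $\tilde u\in L^q_{t,\rm loc}L^{p+1}_x$ be any solution with the same data. Apply (10) on bounded intervals to $z=u-\tilde u$, with $Y=S$ and $g=0$. This gives $\tilde u=u$. ∎

Together with Lemma 2, this proves Theorem A.

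## References

1. J. Bourgain, *Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity*, Int. Math. Res. Not. (1998), 253–283.
2. C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990), 179–200.
3. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
4. T. Cazenave and F. B. Weissler, *The Cauchy problem for the critical nonlinear Schrödinger equation in $H^s$*, Nonlinear Anal. 14 (1990), 807–836.
5. T. Cazenave and F. B. Weissler, *Rapidly decaying solutions of the nonlinear Schrödinger equation*, Comm. Math. Phys. 147 (1992), 75–100.
6. B. Dodson, *Scattering for the defocusing, cubic nonlinear Schrödinger equation with initial data in a critical space*, arXiv:2110.06987. All comparisons above refer to the arXiv version.
7. B. Dodson, *Global well-posedness for the defocusing, cubic nonlinear Schrödinger equation with initial data in a critical space*, Rev. Mat. Iberoam. 38 (2022), 1087–1100.
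8. J. Ginibre and G. Velo, *On a class of nonlinear Schrödinger equations I, II*, J. Funct. Anal. 32 (1979), 1–71.
9. J. Ginibre and G. Velo, *Scattering theory in the energy space for a class of nonlinear Schrödinger equations*, J. Math. Pures Appl. 64 (1985), 363–401.
10. H. Jia and V. Šverák, *Local-in-space estimates near initial time for weak solutions of the Navier–Stokes equations and forward self-similar solutions*, Invent. Math. 196 (2014), 233–265.
11. C. E. Kenig and F. Merle, *Scattering for $\dot H^{1/2}$ bounded solutions to the cubic, defocusing NLS in 3 dimensions*, Trans. Amer. Math. Soc. 362 (2010), 1937–1962.
12. Z. Ma, C. Miao, Y. Song and J. Zheng, *Global well-posedness and scattering for the defocusing nonlinear Schrödinger equation below energy space*, arXiv:2609.29840.
13. J. Shen and Y. Wu, *Scattering for defocusing mass sub-critical NLS*, arXiv:2310.14688.
14. W. A. Strauss, *Existence of solitary waves in higher dimensions*, Comm. Math. Phys. 55 (1977), 149–162.
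15. Q. Su and Z. Zhao, *Global well-posedness and scattering for the three-dimensional defocusing cubic Schrödinger equation in $H^s$, $s>\frac12$*, arXiv:2609.24830.
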